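# Quantum polyspectra of arbitrary order: How many orders determine a continuous quantum measurement

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum polyspectra are given in closed form for every order, and the number of orders required to characterize a continuous measurement is determined exactly. The $n$th cumulant of the detector output is a sum of single loops of superoperators, which yields spectra free of convolution integrals. For a $d$-level system monitored via an unknown observable, the spectra up to order $2d^2-5$ fix the complete statistics of the output, and no lower order does. The exact numbers are $2d^2-1$ for general measurement operators and $2d-1$ for rate equations. The exact order is also found for every known observable. The bispectrum thus completes the description of a two-level system monitored via an observable, while the fourth order is in general insufficient for three or more levels. In the weak measurement regime, two systems whose spectra first differ at order $n$ require a measurement time proportional to $\beta^{-2n}$, where $\beta$ is the measurement strength. No evaluation of the time trace can improve on this scaling.

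## I. Introduction

Continuous measurements reveal the dynamics of quantum dots, spins, and superconducting circuits without any state preparation. Their result is a noisy time trace $z(t)$ whose multi-time moments follow exactly from the stochastic master equation (SME) [1–3]. Sifft *et al.* showed that tunneling rates can be obtained by fitting the polyspectra of $z(t)$ up to fourth order, even when quantum jumps are buried in noise [4]. Fits of spectra or correlation functions have since been applied to dot arrays and to superconducting circuits [5,6].

The scheme leaves three questions open. Reference [4] notes the lack of compact expressions beyond fourth order. It also does not establish what is lost by stopping at a given order, or how long a weak measurement has to last.

High orders are accessible in the full counting statistics via recursions for cumulants of the time-integrated current [7,8]. Marcos *et al.* give a generating function from which finite-frequency cumulants follow by differentiation, with explicit results up to third order [9].

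The question of truncation has been studied for matrix product states, whose correlators have the same form as the moments of $z(t)$. Hübener, Mari, and Eisert showed that two- and three-point functions suffice generically [10]. More generally, order $2p-1$ suffices if the Liouvillian is nondegenerate and all its eigenvalues appear in correlators up to order $p$ (see also Ref. [11]). Systems with degenerate or hidden modes are not covered. In discrete time, a dimension argument known from probabilistic automata [12] gives an unconditional bound: words of length $2d^2-1$ decide the equivalence of two hidden quantum Markov models [13]. We are not aware of a matching lower bound for continuous measurements, or of sharper bounds for observables.

Kiilerich and Mølmer found that low-order correlations carry most of the information at low detector efficiency [14]. For independent samples in strong noise, the first differing moment is known to govern the required sample size [15–17]. These results do not cover a single correlated trace with measurement backaction.

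Here we answer all three questions. Section II gives the polyspectra of every order. Section III contains the main result, the exact number of orders that determine the measurement. Section IV converts this number into a measurement time. The proofs are given in Appendices A–D.

## II. Cumulants and polyspectra of arbitrary order

We consider a system with $d\ge2$ levels that obeys the SME of Ref. [4],

$$
d\rho=\mathcal L\rho\,dt+2\beta\big(\mathcal A\rho-\mathrm{Tr}[\mathcal A\rho]\rho\big)dW,\qquad
z(t)=\beta^2\,\mathrm{Tr}[\mathcal A\rho]+\frac\beta2\frac{dW}{dt},
\tag{1}
$$

where $\mathcal Ax=(Ax+xA^\dagger)/2$. The Liouvillian $\mathcal L$ is the sum of an arbitrary Lindblad generator and the measurement-induced damping $\beta^2\mathcal D[A]$, with $\mathcal D[A]x=AxA^\dagger-\{A^\dagger A,x\}/2$. We call $(\mathcal L,A)$ a *model*.

We assume only that the system relaxes to a unique steady state $\rho_0$, in which it starts. With $\mathcal Px=\rho_0\mathrm{Tr}\,x$, the modified propagator $\mathcal G'(\tau)=e^{\mathcal L\tau}-\mathcal P$ is then bounded by $Ce^{-\kappa\tau}$ for $\tau\geq0$ and some $\kappa>0$.

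The generating functional of the output is [2,18]

$$
\big\langle e^{\int jz\,dt}\big\rangle=e^{\beta^2\int j^2dt/8}\;\mathrm{Tr}\Big[\mathsf T e^{\int(\mathcal L+\beta^2j\mathcal A)dt}\rho_0\Big],
\tag{2}
$$

where $\mathsf T$ denotes time ordering. Its expansion in $j$ converges. The probability law of $z(t)$ is therefore fixed by $\beta$ and the moments

$$
m_n=\mathrm{Tr}[\mathcal Ae^{\mathcal L\tau_{n-1}}\mathcal A\cdots e^{\mathcal L\tau_1}\mathcal A\rho_0],\qquad \tau_k=t_{k+1}-t_k>0 .
\tag{3}
$$

Let $c_n(t_1,\dots,t_n)$ be the corresponding cumulants, and define

$$
2\pi\delta(\omega_1+\dots+\omega_n)\,s^{(n)}=\int e^{i\sum_k\omega_kt_k}c_n\,d^nt .
$$

The polyspectra of $z(t)$ are $S^{(n)}_z=\beta^{2n}s^{(n)}$, plus the background $\beta^2/4$ for $n=2$. The spectrum $S_z^{(1)}$ is the mean output.

A compact form for all orders follows from a propagator that also extends to negative times,

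$$
\mathcal K(\tau)=\begin{cases}\mathcal G'(\tau),&\tau>0,\\ -\mathcal P,&\tau\le0.\end{cases}
$$

We write $\mathrm{Sp}$ for the trace of a superoperator and $\mathcal R(\omega)=-(\mathcal L+i\omega)^{-1}$. For a permutation $\sigma$ we set $\Omega_k=\omega_{\sigma(1)}+\dots+\omega_{\sigma(k)}$.

**Result 1.** *For every $n$ and distinct times in any order,*

$$
c_n=-\sum_{\sigma:\,\sigma(n)=n}\mathrm{Sp}\big[\mathcal A\mathcal K(t_{\sigma(1)}-t_{\sigma(2)})\,\mathcal A\mathcal K(t_{\sigma(2)}-t_{\sigma(3)})\cdots\mathcal A\mathcal K(t_{\sigma(n)}-t_{\sigma(1)})\big].
\tag{4}
$$

*For $n\ge2$ and all real frequencies with sum zero,*

$$
s^{(n)}=-i\sum_{\sigma:\,\sigma(n)=n}\ \sum_{\zeta_0\in\mathbb R}\ \operatorname*{Res}_{\zeta=\zeta_0}\mathrm{Sp}\big[\mathcal A\mathcal R(\zeta+\Omega_1)\cdots\mathcal A\mathcal R(\zeta+\Omega_n)\big].
\tag{5}
$$

*The only real poles are the points $-\Omega_k$. If no nonempty proper subset of the frequencies sums to zero, then*

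$$
s^{(n)}=\sum_{\text{all }\sigma}\mathrm{Tr}\big[\mathcal A\mathcal R(\Omega_1)\mathcal A\mathcal R(\Omega_2)\cdots\mathcal R(\Omega_{n-1})\mathcal A\rho_0\big].
\tag{6}
$$

Equation (4) has the form of a free-fermion loop. Written out in scalars, it corresponds to the expansion of classical cumulants in Boolean cumulants by Arizmendi *et al.* [19]. The operator form is what permits the Fourier transformation at every order. Equation (6) reflects the agreement of moment and cumulant spectra away from special submanifolds [20]. Equation (5) also covers these submanifolds, which contain the cut $(\omega_1,-\omega_1,\omega_2,-\omega_2)$ evaluated in Ref. [4].

The $n!$ terms of Eq. (6) need not be computed separately. For proper subsets $I$ of the indices, set $x_\emptyset=\rho_0$ and

$$
x_I=\mathcal R\Big(-\sum_{k\in I}\omega_k\Big)\,\mathcal A\sum_{k\in I}x_{I\setminus k}.
$$

Then $s^{(n)}=\sum_{|I|=n-1}\mathrm{Tr}[\mathcal Ax_I]$, which requires $2^n-2$ linear solves.

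As an example, take a single quantum dot with $\gamma=\gamma_{\rm in}+\gamma_{\rm out}$, $v=\gamma_{\rm in}\gamma_{\rm out}/\gamma^2$, and $b=(\gamma_{\rm out}-\gamma_{\rm in})/\gamma$. For ordered times, Eq. (4) gives

$$
\begin{aligned}
c_4&=v\,e^{-\gamma(t_4-t_1)}\big[b^2-2ve^{-\gamma\tau_2}\big],\\
c_5&=vb\,e^{-\gamma(t_5-t_1)}\big[b^2-2v\big(e^{-\gamma\tau_2}+e^{-\gamma\tau_3}+2e^{-\gamma(\tau_2+\tau_3)}\big)\big].
\end{aligned}
\tag{7}
$$

The first line agrees with Ref. [4]. The second reduces at equal times to the Bernoulli cumulant $vb(1-12v)$.

## III. The number of orders that determine a measurement

Fix $\beta>0$ and a class of models. The *required order* $N$ is the smallest integer with the following property: any two models of the class with equal $S_z^{(1)},\dots,S_z^{(N)}$ have the same probability law of $z(t)$. No evaluation of the trace can tell such models apart.

The Liouvillian is always unknown. The operator $A$ is either unknown as well, or it is a known operator that is shared by all models and is not a multiple of the identity. By *rate equations* we mean models with a real diagonal $A$ and incoherent transitions between its $d$ eigenstates.

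Three integers characterize a Hermitian $A$ with eigenvalues $a_1,\dots,a_d$:

- $\mu_0$ is the largest multiplicity of an eigenvalue.
- $\mu$ is the largest number of ordered pairs $(j,k)$ that share the same midpoint $(a_j+a_k)/2$.
- $\chi=1$ if this number $\mu$ is attained at some midpoint that is not an eigenvalue of $A$, and $\chi=0$ otherwise.

**Result 2.** *For every $d\ge2$ and every $\beta>0$, the required order is exactly as follows.*

| Class of models | $A$ known | $A$ unknown |
|---|---|---|
| Rate equations | $2(d-\mu_0)$ | $2d-1$ |
| Quantum, $A$ Hermitian | $2(d^2-\mu)-\chi$ | $2d^2-5$ |
| Quantum, $A$ arbitrary | | $2d^2-1$ |

Appendix B shows that these orders suffice. Appendix C constructs, for each entry, two physical models whose spectra first differ at precisely that order. We discuss the consequences for the systems of Ref. [4].

*Two-level systems.* If an observable is monitored, then $N=3$. The mean, power spectrum, and bispectrum determine all higher spectra, for arbitrary driving and damping. For unknown non-Hermitian $A$, as in homodyne detection, a single qubit can require the seventh order.

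*Spin-dependent dot dynamics.* The three-state rate model has $A=n_\uparrow+n_\downarrow$, so $\mu_0=2$ and $N=2$. For a calibrated detector, the mean and power spectrum determine everything.

Suppose instead that the offset and the magnitude of the gain are unknown. The equal-time limits of $c_2$ and $c_3$ then fix the two signal levels relative to the mean. After subtracting the mean, we are back at the case of known $A$. Hence $S_z^{(2)}$ and $S_z^{(3)}$ determine all spectra of higher order. Fitting the trispectrum may reduce statistical errors, but it cannot resolve an exact ambiguity in the spin relaxation rate that the lower orders leave open.

*Coherent systems.* The situation changes once coherences are allowed. Three levels probed by a projector have $\mu=4$ and $\chi=1$, so $N=9$ instead of $2$. Four levels probed by a rank-two projector, as in a double dot with an otherwise unconstrained Liouvillian, have $N=15$.

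In general, let $n_a$ be the multiplicity of the eigenvalue $a$. The Cauchy–Schwarz inequality gives $\mu\le\sum_an_a^2\le(d-1)^2+1$, and therefore $N\ge4d-5$. For $d\ge3$ there is thus no nontrivial observable for which fourth-order spectra always suffice.

These are worst-case statements, and they are consistent with the generic sufficiency of third order [10]. They apply when degenerate or hidden modes cannot be excluded beforehand.

## IV. Measurement time in the weak measurement regime

We now compare two models $(\mathcal L,A)$ and $(\tilde{\mathcal L},\tilde A)$ that are physical at some strength $\beta_0$. We lower $\beta$ while keeping both Liouvillians fixed. This corresponds to a detector efficiency $(\beta/\beta_0)^2$. For rate equations it is simply a weaker coupling, since $\mathcal D[A]$ does not affect populations.

Let $n$ be the lowest order at which the polyspectra differ. Write $\Delta c=c_n-\tilde c_n$ and

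$$
V=\int_{\tau_k>0}|\Delta c|^2\,d^{n-1}\tau=\frac1{n!}\int\big|s^{(n)}-\tilde s^{(n)}\big|^2\frac{d^{n-1}\omega}{(2\pi)^{n-1}} .
$$

**Result 3.** *For $\beta\to0$, the Kullback–Leibler divergence between the laws of the full traces of duration $T$ is*

$$
\mathrm{KL}_T=\tfrac12(2\beta)^{2n}\big[VT+O(1+\beta T)\big],
\tag{8}
$$

*uniformly in $T$. If $\beta^{2n}T\to0$, every test is asymptotically no better than guessing. If $\beta^{2n}T\to\infty$, a frame-averaged $n$th-order correlator identifies the model with an error probability that tends to zero. For long frames, its squared signal-to-noise ratio approaches $2\,\mathrm{KL}_T$.*

The first differing polyspectrum thus accounts for the entire leading term of the divergence. Even a likelihood analysis of the full trace cannot improve the scaling with $\beta$.

Together with Result 2, this fixes the worst-case exponents. Any two distinguishable $d$-level models with Hermitian measurement operators can be separated in a time of order $\beta^{-(4d^2-10)}$, and some pairs require that time. For rate equations the corresponding time is $\beta^{-(4d-2)}$. The prefactors depend on the pair.

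As an example, consider deciding whether $\gamma_{\rm in}$ or $\gamma_{\rm out}$ is the larger rate of a single dot when the detector offset is unknown. Exchanging the two rates at equal mean output gives $n=3$ and $\Delta c=2vb\,e^{-\gamma(\tau_1+\tau_2)}$. Information then accumulates at the leading-order rate

$$
\mathrm{KL}_T/T\simeq32\,\beta^6v^2b^2/\gamma^2 .
$$

## V. Conclusion

We have given closed expressions for quantum polyspectra of every order and the exact order at which they exhaust a continuous measurement. This order grows linearly with the number of states for rate equations and quadratically for coherent systems. In the weak regime, the first order at which two models differ fixes the time needed to distinguish them.

The results concern the probability law of the output. Different Liouvillians can produce the same law, and separating them requires prior knowledge or a different measurement.

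## Appendix A: Derivation of the loop formula

Fix $t_1<\dots<t_n$ and introduce variables $y_1,\dots,y_n$. We define three $n\times n$ block matrices of superoperators:

- $Y=\mathrm{diag}(y_a\mathcal A)$;
- $G_{ab}=e^{\mathcal L(t_a-t_b)}$ for $a>b$, and $G_{ab}=0$ otherwise;
- $K_{ab}=\mathcal K(t_a-t_b)=G_{ab}-\mathcal P$.

Then $K=G-uw$, where $u$ is the column $(\rho_0,\dots,\rho_0)$ and $w$ is the row $(\mathrm{Tr},\dots,\mathrm{Tr})$. Since $YG$ is nilpotent, $\det(1-YG)=1$. The determinant formula for a rank-one update gives

$$
\det(1-YK)=1+\sum_{k\ge0}w(YG)^kYu=\sum_{I\subseteq\{1,\dots,n\}}m_{|I|}(t_I)\prod_{a\in I}y_a ,
$$

with $m_0=1$. By the moment–cumulant relation, $c_n$ is the coefficient of $y_1\cdots y_n$ in the logarithm of the right-hand side.

On the left, $\ln\det(1-YK)=-\sum_k\mathrm{tr}(YK)^k/k$. Only $k=n$ contributes to that coefficient, and each cyclic ordering occurs $n$ times. This proves Eq. (4). Both sides are symmetric in the times, so the ordering may be dropped.

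Every loop crosses each interval $(t_k,t_{k+1})$ at least once in the forward direction. Hence

$$
|c_n|\le C_n\,e^{-\kappa(t_{\max}-t_{\min})} .
\tag{A1}
$$

To pass to frequencies, replace $\mathcal K(\tau)$ by $e^{\epsilon\tau}\mathcal K(\tau)$ with $0<\epsilon<\kappa$. The extra factors cancel around each loop. The new kernel is integrable and square integrable, with

$$
\int e^{i\nu\tau}e^{\epsilon\tau}\mathcal K(\tau)\,d\tau=-(\mathcal L+\epsilon+i\nu)^{-1}=\mathcal R(\nu-i\epsilon).
$$

The convolution theorem gives, for $n\ge2$,

$$
s^{(n)}=-\sum_{\sigma:\,\sigma(n)=n}\int_{\mathbb R-i\epsilon}\frac{d\zeta}{2\pi}\,\mathrm{Sp}\big[\mathcal A\mathcal R(\zeta+\Omega_1)\cdots\mathcal A\mathcal R(\zeta+\Omega_n)\big].
$$

The integrand decays as $|\zeta|^{-n}$, so we may close the contour in the upper half plane. Poles from nonzero eigenvalues of $\mathcal L$ have $\mathrm{Im}\,\zeta\le-\kappa$ and lie outside. The only enclosed poles come from $\mathcal R(\omega)=i\mathcal P/\omega+\text{regular terms}$, which gives Eq. (5).

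If the $\Omega_k$ are distinct, these poles are simple. Each residue replaces one resolvent by $i\mathcal P$ and thereby opens the loop. The $n$ openings of the $(n-1)!$ loops are the terms of Eq. (6).

For the single dot we may subtract the mean from $\mathcal A$, which by Eq. (2) changes only $c_1$. In a suitable basis of the populations,

$$
\mathcal A=\begin{pmatrix}0&\sqrt v\\ \sqrt v&b\end{pmatrix},\qquad \mathcal P=\mathrm{diag}(1,0),\qquad \mathcal G'(\tau)=\mathrm{diag}(0,e^{-\gamma\tau}).
$$

A loop splits into runs of increasing times and carries the sign $(-1)^{\text{runs}-1}$. A run of $k\ge2$ times with total duration $\theta$ contributes $vb^{k-2}e^{-\gamma\theta}$, and a run of one time contributes zero. Besides the single run, there are two splittings into two overlapping runs for $n=4$ and eight for $n=5$. Their sum is Eq. (7).

## Appendix B: Sufficiency of the orders

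We regard superoperators as acting on the real space of Hermitian matrices, or of diagonal matrices for rate equations. For two models define

$$
\mathbf L=\mathcal L\oplus\tilde{\mathcal L},\qquad \mathbf A=\mathcal A\oplus\tilde{\mathcal A},\qquad \boldsymbol\rho=(\rho_0,\tilde\rho_0),\qquad \ell=(\mathrm{Tr},-\mathrm{Tr}).
$$

Then $\ell\mathbf L=0$, $\mathbf L\boldsymbol\rho=0$, and $\ell\boldsymbol\rho=0$.

Expand Eq. (3) in the $\tau_k$. The polyspectra agree up to order $n$ if and only if $\ell w\boldsymbol\rho=0$ for all words $w$ in $\mathbf L$ and $\mathbf A$ with at most $n$ letters $\mathbf A$. This condition is unchanged if $\mathbf A$ is replaced by $\mathbf B=\mathbf A-c$ for any real $c$. The following lemma refines the dimension argument of Refs. [12,13].

**Lemma.** *Let $r$ be the rank of $\mathbf B$. Agreement up to order $r$ implies agreement at all orders. If $\ell$ lies in the row space of $\mathbf B$, agreement up to order $r-1$ suffices.*

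*Proof.* Let $X_k$ be the span of the rows $\ell w$, where $w$ contains at most $k$ letters $\mathbf B$ and has $\mathbf B$ as its rightmost letter. Then $X_0=\{0\}$ and

$$
X_{k+1}=\mathbb R\,\ell\mathbf B+\sum_{j\ge0}X_k\mathbf L^j\mathbf B .
$$

These spaces increase within the row space of $\mathbf B$. By the recursion, they remain constant once two consecutive spaces coincide. Hence $X_r$ contains all $X_k$. Agreement up to order $k$ means $X_k\boldsymbol\rho=0$, which proves the first claim.

For the second claim use $X_k^+=\mathbb R\ell+X_k$. These spaces obey $X_{k+1}^+=\mathbb R\ell+\sum_jX^+_k\mathbf L^j\mathbf B$, lie in the row space, and start at dimension one. They are therefore constant from $k=r-1$ on. ∎

*Unknown arbitrary $A$, and unknown $A$ for rate equations.* Choose $c$ such that $\mathbf B$ is invertible. The lemma gives $2d^2-1$ and $2d-1$, respectively.

*Known $A$.* For rate equations choose $c$ as the most degenerate eigenvalue of $A$. Then $r=2(d-\mu_0)$.

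In the quantum case the eigenvalues of $\mathcal A$ are the midpoints $(a_j+a_k)/2$, counted over ordered pairs. A midpoint $c$ of multiplicity $\mu$ gives $r=2(d^2-\mu)$. If $\chi=1$, we choose it outside the spectrum of $A$. Then

$$
\mathrm{Tr}\,x=\mathrm{Tr}\big[(A-c)^{-1}(\mathcal A-c)x\big],
\tag{B1}
$$

so $\ell$ lies in the row space and one order is saved.

*Unknown Hermitian $A$.* We first restrict each model to the support of its steady state. Write $\mathcal Lx=Jx+xJ^\dagger+\sum_kL_kxL_k^\dagger$, with $\beta A$ among the $L_k$. Let $\Pi$ project onto the kernel of $\rho_0$. The equation $\Pi(\mathcal L\rho_0)\Pi=0$ gives $\Pi L_k\rho_0=0$, and $\Pi(\mathcal L\rho_0)=0$ then gives $\Pi J\rho_0=0$. Operators on the support are thus invariant under $\mathcal L$ and $\mathcal A$, and the restriction preserves all moments. After it, every eigenvalue of $A$ has positive probability in $\rho_0$.

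Assume agreement up to order $2d^2-5$, which is at least $2d-1$. The equal-time limit of Eq. (3) gives $\mathrm{Tr}[A^k\rho_0]=\mathrm{Tr}[\tilde A^k\tilde\rho_0]$ for $k\le2d-1$. Two distributions with at most $d$ atoms each are equal if these moments agree, by the Vandermonde determinant. Hence $A$ and $\tilde A$ have the same set of eigenvalues.

If this set is a single number, both outputs are the same white noise with constant mean. Otherwise let $c$ be the midpoint of two neighboring eigenvalues. It has multiplicity at least two in both $\mathcal A$ and $\tilde{\mathcal A}$, so $r\le2d^2-4$. Equation (B1) applies to both models, and the lemma gives $2d^2-5$.

## Appendix C: Models that require the full order

A Hermiticity-preserving map with $\mathrm{Tr}\circ\mathcal L=0$ is a Lindblad generator if and only if its Choi matrix is positive semidefinite on the orthogonal complement of the maximally entangled vector [21].

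For $\mathcal P-1$ with $\rho_0>0$, this block is positive definite. Every sufficiently close map $\mathcal L_1$ of the same kind is therefore also a relaxing Lindblad generator with a positive definite block. Moreover, $\gamma\mathcal L_1-\beta^2\mathcal D[A]$ is a Lindblad generator for large $\gamma$. Thus $(\gamma\mathcal L_1,A)$ is a physical model for any given $\beta$ and $A$. For rate equations it is enough that all transition rates are positive.

### 1. Known observable

Let $D=d^2$. The superoperator $\mathcal A$ is symmetric with respect to the inner product $\mathrm{Tr}[xy]$. We split the Hermitian matrices into orthogonal invariant subspaces, on each of which $\mathcal A$ has simple spectrum:

- $E_1$ consists of the polynomials in $A$. Its dimension $s\ge2$ is the number of distinct eigenvalues of $A$, and these eigenvalues form the spectrum of $\mathcal A$ on $E_1$.
- If $\chi=1$, then $E_2$ is spanned by one eigenvector for each midpoint that is not an eigenvalue of $A$.
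- In either case, the largest multiplicity on the remaining space is $\mu-1$. We split that space into $\mu-1$ subspaces with simple spectrum.

In each subspace choose a cyclic vector $x$, with $x=\mathbb 1$ in $E_1$, and orthonormalize $x,\mathcal Ax,\mathcal A^2x,\dots$. Joining these bases in the above order gives a basis $e_0=\mathbb 1/\sqrt d,\ e_1,\dots,e_{D-1}$ in which $\mathcal A$ is tridiagonal.

We view the basis as a chain of sites. The off-diagonal entries of $\mathcal A$ vanish exactly on the $\mu-1+\chi$ bonds between different subspaces. The first bond is not among them.

Let $\eta>0$ be small. If $\chi=0$, set $\mathcal X=0$. If $\chi=1$, let $\mathcal X$ map $E_1$ into $E_2$, vanish on $E_1^\perp$, and solve

$$
\mathcal A\mathcal X-\mathcal X\mathcal A=\eta\,e_se_{s-1}^{\mathsf T}.
$$

This Sylvester equation has a solution of order $\eta$, because the spectra on $E_1$ and $E_2$ are disjoint. Put $\mathcal U=1+\mathcal X$. Since $\mathcal X^2=\mathcal X\mathcal A\mathcal X=0$, we have

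$$
\hat{\mathcal A}:=\mathcal U^{-1}\mathcal A\,\mathcal U=\mathcal A+\chi\eta\,e_se_{s-1}^{\mathsf T},\qquad \mathrm{Tr}\circ\,\mathcal U=\mathrm{Tr}.
$$

The matrix $\hat{\mathcal A}$ permits upward steps across all but $\mu-1$ bonds. It permits downward steps across all but $\mu-1+\chi$ bonds.

Let $\mathcal N$ have the entry one at precisely these missing steps and zero elsewhere. Define

$$
\hat{\mathcal L}_0=e_0e_0^{\mathsf T}-1+\eta\,\mathcal N,\qquad
\hat{\mathcal L}_1=\hat{\mathcal L}_0-\eta\,e_{D-1}e_{D-1}^{\mathsf T}.
$$

The two Liouvillians are $\gamma\,\mathcal U\hat{\mathcal L}_i\,\mathcal U^{-1}$, $i=0,1$. Row and column zero of $\hat{\mathcal L}_i$ vanish, so both Liouvillians preserve the trace and have the steady state $\mathcal U(\mathbb 1/d)$. For $\eta\to0$, the maps $\mathcal U\hat{\mathcal L}_i\,\mathcal U^{-1}$ tend to $\mathcal P-1$ with $\rho_0=\mathbb 1/d$. Both models are thus physical for small $\eta$ and large $\gamma$.

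Up to powers of $\gamma$, the Taylor coefficients of the moments are the $(0,0)$ entries of words in $\hat{\mathcal A}$ and $\hat{\mathcal L}_i$. Such an entry is a sum over closed walks from site $0$, with steps $0$ or $\pm1$.

A walk has different weights in the two models only if it uses the diagonal entry of $\hat{\mathcal L}_i$ at the last site. It must then cross every bond in both directions. Each directed crossing is supplied by exactly one of $\hat{\mathcal A}$ and $\mathcal N$. The word therefore contains at least

$$
(D-\mu)+(D-\mu-\chi)=2(d^2-\mu)-\chi
$$

letters $\hat{\mathcal A}$, and all lower orders agree.

Now take the word that goes straight up, applies $\hat{\mathcal L}_i$ once, and goes straight down, always using the letter that supplies the step. It contains exactly this number of letters $\hat{\mathcal A}$. Only the direct walk contributes to the difference of the two models, and its contribution is a product of nonzero entries. The spectra therefore first differ at order $2(d^2-\mu)-\chi$.

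The same construction on diagonal matrices, with $D=d$, $\mu=\mu_0$, and $\chi=0$, gives $2(d-\mu_0)$ for rate equations. The choice $a_j=2^j$ has $\mu=2$ and $\chi=1$, which proves that $2d^2-5$ is necessary for unknown observables.

### 2. Unknown arbitrary operator, and unknown levels in rate equations

We use $\mathcal L=\gamma(\mathcal P-1)$ and $\tilde{\mathcal L}=\gamma(\tilde{\mathcal P}-1)$, with steady states chosen below. Here $e^{\mathcal L\tau}=e^{-\gamma\tau}+(1-e^{-\gamma\tau})\mathcal P$. In both models, $m_n$ is therefore the same polynomial in the static moments $M_k=\mathrm{Tr}[\mathcal A^k\rho_0]$ with $k\le n$. The moment $M_n$ enters only through the term $e^{-\gamma(t_n-t_1)}M_n$. It suffices to make the static moments first differ at order $2D-1$.

Let $X$ be a set of $D$ distinct complex numbers, and let $p(y)=\prod_{x\in X}(y-x)$. For small $\eta>0$, the polynomial $q(y)=p(y)p(y-\eta)$ has $2D$ simple roots. By the standard divided-difference identity, the sum of $y^k/q'(y)$ over these roots vanishes for $k\le2D-2$ and equals one for $k=2D-1$. With

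$$
u_x=\frac{-\eta}{p'(x)\,p(x-\eta)},\qquad \tilde u_x=\frac{\eta}{p'(x)\,p(x+\eta)},
$$

this identity reads

$$
\sum_{x\in X}\tilde u_x(x+\eta)^k-\sum_{x\in X}u_xx^k=\eta\,\delta_{k,2D-1},\qquad 0\le k\le2D-1 .
\tag{C1}
$$

Both weights tend to $1/p'(x)^2$ as $\eta\to0$, and the case $k=0$ shows that their sums are equal.

For rate equations take $D=d$ and $X=\{1,\dots,d\}$. The weights are positive for small $\eta$. Choose $A=\mathrm{diag}(1,\dots,d)$, $\tilde A=A+\eta$, and steady states proportional to $u$ and $\tilde u$. Equation (C1) gives the order $2d-1$.

In the quantum case take $D=d^2$ and

$$
a_j=j+iL2^j,\qquad x_{jk}=\frac{a_j+a_k^*}{2},
$$

with a large real number $L$. The differences $2^j-2^k$ are distinct for distinct ordered pairs with $j\ne k$. Hence the set $X=\{x_{jk}\}$ has $D$ elements. It is closed under complex conjugation, so $p$ has real coefficients and the matrices $u_{jk}=u_{x_{jk}}$ and $\tilde u_{jk}=\tilde u_{x_{jk}}$ are Hermitian.

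For large $L$, the number $p'(x_{jj})$ is real and of order $L^{D-d}$, whereas $|p'(x_{jk})|$ is of order $L^{D-1}$ for $j\ne k$. The matrix $1/p'(x_{jk})^2$ therefore has a positive diagonal, and its off-diagonal entries are smaller by a factor of order $L^{-2(d-1)}$.

Let $g_{jj}=1$ and $g_{jk}=1/2$ for $j\ne k$. This matrix is positive definite, so $g=R^\dagger R$ with invertible $R$. For large $L$ and then small $\eta$, the matrices $\sigma_{jk}=u_{jk}/g_{kj}$ and $\tilde\sigma_{jk}=\tilde u_{jk}/g_{kj}$ are diagonally dominant and hence positive definite. Set

$$
A=R\,\mathrm{diag}(a_j)R^{-1},\qquad \tilde A=A+\eta,\qquad \rho_0\propto R\sigma R^\dagger,\qquad \tilde\rho_0\propto R\tilde\sigma R^\dagger .
$$

The action of $\mathcal A$ multiplies $\sigma_{jk}$ by $x_{jk}$. Thus $M_l\propto\sum_{jk}u_{jk}x_{jk}^l$ and $\tilde M_l\propto\sum_{jk}\tilde u_{jk}(x_{jk}+\eta)^l$, with the same normalization. Equation (C1) gives the order $2d^2-1$. This completes the proof of Result 2.

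## Appendix D: The weak measurement limit

Put $\alpha=2\beta$, $Y_t=(2/\beta)\int_0^tz\,dt'$, and $g(x)=\mathrm{Tr}[\mathcal Ax]$. We use the standard linear form of the SME [18],

$$
d\sigma=\mathcal L\sigma\,dt+\alpha\mathcal A\sigma\,dY,\qquad \sigma_0=\rho_0 .
$$

The law $P$ of $Y$ on $[0,T]$ has the positive density $\mathrm{Tr}\,\sigma_T$ with respect to Wiener measure. The matrix $\rho_t=\sigma_t/\mathrm{Tr}\,\sigma_t$ is a state. Under $P$ we have $dY=h_t\,dt+dW$ with $h_t=\alpha g(\rho_t)$.

Let $\tilde h_t$ be the corresponding quantity of the second model, evaluated on the same trace. Both drifts are bounded, so Girsanov's theorem gives

$$
\mathrm{KL}_T=\tfrac12\int_0^T\big\langle(h_t-\tilde h_t)^2\big\rangle_P\,dt .
\tag{D1}
$$

Below, $\kappa$ is a decay rate common to both models.

*Expansion uniform in time.* The term $F(x)=\mathcal Ax-g(x)x$ is traceless for states $x$. The SME is therefore equivalent to

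$$
\rho_t=\rho_0+\alpha\int_0^t\mathcal G'(t-s)F(\rho_s)\big[dY_s-\alpha g(\rho_s)\,ds\big].
\tag{D2}
$$

Consider any measure under which $Y$ is a Wiener process plus a bounded drift. For adapted $f$ and $p\ge2$, the Burkholder–Davis–Gundy and Minkowski inequalities, together with the decay of $\mathcal G'$, give

$$
\sup_t\Big\|\int_0^t\mathcal G'(t-s)f_s\,dY_s\Big\|_p\le C_p\sup_t\|f_t\|_p .
\tag{D3}
$$

The same bound holds with $ds$ in place of $dY_s$.

Inserting a formal power series in Eq. (D2) defines coefficients $\rho_t^{[k]}$ recursively. They are functionals of $Y$ that do not depend on $\alpha$. By Eq. (D3) and Hölder's inequality, they are bounded in every $L^p$, uniformly in $t$. We claim that

$$
\rho_t=\sum_{k<K}\alpha^k\rho^{[k]}_t+O(\alpha^K)
$$

in every $L^p$, uniformly in $t$. For $K=0$ this holds because $\rho_t$ is bounded. If it holds for $K$, insert it in Eq. (D2). The functions $F$ and $gF$ are polynomials and the integral carries a factor $\alpha$, so Hölder's inequality and Eq. (D3) give the claim for $K+1$. The same expansion holds for $\tilde\rho_t$.

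*Identification of the coefficients.* At fixed $t$ and under Wiener measure, the linear SME has a convergent series solution. The coefficient of $\alpha^k$ in $\mathrm{Tr}\,\sigma_t$ is the $k$-fold iterated integral of $m_k$ with respect to $Y$. The coefficient of $\alpha^k$ in $\alpha g(\sigma_t)$ is the $(k-1)$-fold iterated integral of $m_k(t_1,\dots,t_{k-1},t)$.

The moments of the two models agree below order $n$, so $m_n-\tilde m_n=\Delta c$. In the quotient $h_t=\alpha g(\sigma_t)/\mathrm{Tr}\,\sigma_t$, the numerators first differ at order $\alpha^n$. The difference of the denominators affects $h_t$ only at order $\alpha^{n+1}$.

Coefficients of an asymptotic expansion in probability are unique, and identities that hold almost surely for Wiener measure also hold under $P$. Hence

$$
h_t-\tilde h_t=\alpha^nJ_t+O(\alpha^{n+1}),\qquad
J_t=\int_{0<t_1<\dots<t_{n-1}<t}\Delta c(t_1,\dots,t_{n-1},t)\,dY_{t_1}\cdots dY_{t_{n-1}},
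$$

in $L^2(P)$ and uniformly in $t$.

Now substitute $dY=dW+h\,dt$ in $J_t$, where $h=O(\alpha)$. Estimate the integrals from the inside outward, using Eq. (A1), the Itô isometry, and Minkowski's inequality. After integration over $t_k$, the $L^2$ norm is at most a constant times $e^{-\kappa(t-t_{k+1})}$, where $t_n=t$. Each $dt$ integration adds a factor $O(\alpha)$.

The term containing only $dW$ has second moment $V+O(e^{-\kappa t})$. Therefore

$$
\big\langle(h_t-\tilde h_t)^2\big\rangle_P=\alpha^{2n}\big[V+O(e^{-\kappa t})+O(\alpha)\big].
$$

Equation (D1) now gives Eq. (8). By Pinsker's inequality, the total variation distance between the two laws tends to zero if $\beta^{2n}T\to0$.

*A test based on order $n$.* Divide the trace into $B$ frames of fixed length $T_0$. Let $Z_b$ be the $n$-fold iterated integral of $\Delta c$ with respect to $Y$ over frame $b$, and put

$$
V_0=\int_{0<t_1<\dots<t_n<T_0}|\Delta c|^2\,d^nt=VT_0+O(1).
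$$

We have $V_0>0$, because $\Delta c$ is analytic for ordered times and does not vanish identically.

Iterated integrals of different orders are orthogonal under Wiener measure. Therefore $\langle Z_b\rangle_P=\mathrm{Tr}[\Phi\rho_0]$, where

$$
\Phi=\alpha^n\int_{0<t_1<\dots<t_n<T_0}\Delta c\;e^{\mathcal L(T_0-t_n)}\mathcal Ae^{\mathcal L\tau_{n-1}}\cdots\mathcal Ae^{\mathcal Lt_1}\,d^nt .
$$

The means of $Z_b$ in the two models thus differ by exactly $\alpha^nV_0$.

The variance of $Z_b$ is $V_0+O(\alpha)$ in both models, because the density of one frame is $1+O(\alpha)$ in $L^2$ of Wiener measure. For $k\ge1$,

$$
\mathrm{Cov}(Z_b,Z_{b+k})=\mathrm{Tr}\big[\Phi\,\mathcal G'\big((k-1)T_0\big)\Phi\rho_0\big]=O\big(\alpha^{2n}e^{-\kappa(k-1)T_0}\big),
$$

and likewise for the second model. The squared difference of the means of $\sum_bZ_b$, divided by its variance, is consequently

$$
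B\alpha^{2n}V_0\,[1+O(\alpha)]=\alpha^{2n}\,T\,\frac{V_0}{T_0}\,[1+O(\alpha)].
$$

A threshold halfway between the two means has vanishing error probability for $\beta^{2n}T\to\infty$, by Chebyshev's inequality. Since $V_0/T_0\to V$ for long frames, the ratio approaches $2\,\mathrm{KL}_T$. This completes the proof of Result 3.

## References

[1] D. Hägele and F. Schefczik, Phys. Rev. B **98**, 205143 (2018).

[2] A. Tilloy, Phys. Rev. A **98**, 010104(R) (2018).

[3] J. Atalaya *et al.*, Phys. Rev. A **97**, 020104(R) (2018).

[4] M. Sifft, A. Kurzmann, J. Kerski, R. Schott, A. Ludwig, A. D. Wieck, A. Lorke, M. Geller, and D. Hägele, arXiv:2011.07992.

[5] M. Sifft, J. C. Bayer, D. Hägele, and R. J. Haug, arXiv:2412.14893.

[6] P. Guilmin, P. Rouchon, and A. Tilloy, arXiv:2410.11955.

[7] C. Flindt, T. Novotný, A. Braggio, and A.-P. Jauho, arXiv:1002.4506.

[8] M. Benito, M. Niklas, and S. Kohler, arXiv:1608.07970.

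[9] D. Marcos, C. Emary, T. Brandes, and R. Aguado, arXiv:1004.1572.

[10] R. Hübener, A. Mari, and J. Eisert, Phys. Rev. Lett. **110**, 040401 (2013).

[11] C. Wassner, J. Fuksa, J. Eisert, and G. A. L. White, arXiv:2601.16974.

[12] A. Paz, *Introduction to Probabilistic Automata* (Academic Press, 1971).

[13] P. M. Riechers and T. J. Elliott, arXiv:2509.03004.

[14] A. H. Kiilerich and K. Mølmer, arXiv:1605.00902.

[15] A. S. Bandeira, P. Rigollet, and J. Weed, arXiv:1702.08546.

[16] E. Abbe, J. M. Pereira, and A. Singer, arXiv:1801.04366.

[17] A. Balanov, T. Bendory, and D. Edidin, arXiv:2610.24770.

[18] A. Barchielli and M. Gregoratti, *Quantum Trajectories and Measurements in Continuous Time* (Springer, 2009).

[19] O. Arizmendi, T. Hasebe, F. Lehner, and C. Vargas, Adv. Math. **282**, 56 (2015).

[20] D. R. Brillinger and M. Rosenblatt, in *Spectral Analysis of Time Series*, edited by B. Harris (Wiley, 1967).

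[21] M. M. Wolf, J. Eisert, T. S. Cubitt, and J. I. Cirac, Phys. Rev. Lett. **101**, 150402 (2008).
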